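\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb}

\newcommand{\F}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SP}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ES}{\Tr^{\mathrm{ES}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Johnson cokernel and Nielsen moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Conant's theorem that the order $s$ part of the Johnson cokernel surjects onto the dihedral coinvariants of the traceless tensors in $H^{\otimes s}$. The map is well defined because Nielsen moves preserve volume, and it is onto because a telescoping sum gives preimages of highest weight vectors. Neither Hain's theorem nor hairy graph homology is needed. The proof works in genus $g>s$, and in any genus it detects all the constituents with fewer than $g$ rows.
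\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be the first homology of a genus $g$ surface with one boundary component. The Johnson homomorphism $\tau$ embeds the $s$th graded piece $\mathsf J_s$ of the Johnson filtration in a space $\mathsf D_s(H)$ of symplectic derivations, and one would like to understand the $\SP(H)$-module $\mathsf C_s=\mathsf D_s(H)/\tau(\mathsf J_s)$. Morita \cite{Morita} found the representation $[s]_{\SP}$ in $\mathsf C_s$ for odd $s\geq 3$. Enomoto and Satoh \cite{ES}, using a trace map due to Satoh \cite{Satoh}, found $[1^s]_{\SP}$ for $s=5,9,13,\ldots$.

Conant \cite{Conant} showed that these series are part of a much larger quotient. Write $H^{\la s\ra}\subset H^{\otimes s}$ for the tensors killed by every symplectic contraction of two factors. Let the dihedral group $D_{2s}$ act on both spaces by
\[
a(v_1v_2\cdots v_s)=v_2\cdots v_sv_1,\qquad b(v_1v_2\cdots v_s)=(-1)^{s+1}v_s\cdots v_2v_1 .
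\]
The following is \cite[Theorem 1.1]{Conant}, with its standing assumption $g\gg s$ made explicit.

\begin{theorem}\label{main}
For $s\geq 2$ and $g>s$, the Enomoto--Satoh trace induces an epimorphism of $\SP(H)$-modules
\[
\mathsf C_s\twoheadrightarrow [H^{\la s\ra}]_{D_{2s}}.
\]
\end{theorem}

The restriction $s\ge 2$ is also present in Conant's argument. It is necessary, as $\mathsf C_1=0$.

The original proof constructs a trace with values in a quotient of the hairy graph complex. To see that this trace kills $\tau(\mathsf J_s)$, it uses Hain's Hodge-theoretic theorem \cite{Hain} that the Johnson image is generated in order $1$. It then identifies the rank $1$ part of the target, and deduces surjectivity from an isomorphism theorem of Conant, Kassabov and Vogtmann \cite{CKV2}.

In this paper we replace all of this by two calculations. In Section~\ref{construction} we let $\Aut(F)$, for $F$ a free group, act on the representations of $F$ in the special affine group. Each Nielsen move acts on the translation parts with determinant $\pm1$, and one Taylor coefficient of this identity says that the trace vanishes on the Johnson image. In Section~\ref{surjectivity} we write down a symplectic derivation with trace $w+bw$, for any word $w$ in a suitable isotropic set of basis vectors. Beyond the definition of $\mathsf C_s$, we quote only Nielsen's generators of $\Aut(F)$ and Weyl's description of $H^{\la s\ra}$. The latter is used in \cite{Conant} as well. Since neither calculation needs a stable range, we also get lower bounds for multiplicities in small genus (Corollary~\ref{unstable}).

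Several of the ideas have earlier sources. The vanishing statement, Theorem~\ref{vanishing}, is known, and it has other proofs that avoid Hain's theorem. Massuyeau and Sakasai \cite[Proposition 5.3]{MS} obtain it in a framework of Malcev completions and noncommutative log-determinants. Closest to ours is the proof of Darn\'e \cite[\S2]{Darne}, who compares the trace with the Fox Jacobian over $\Z F$ and applies a result of Bryant, Gupta, Levin and Mochizuki \cite{BGLM}. Reading a trace from a determinant goes back to \cite{Morita} and \cite{BGLM}, and testing cyclic words on matrices goes back to \cite{BGLM}. Our matrix $J$ is a Fox Jacobian evaluated in a representation. What shortens the argument is the use of the special affine group, where both the determinant and the leading term of $J$ can be seen by multiplying block matrices, with no free differential calculus. The invariance of volume on representation spaces under Nielsen moves is classical. The derivation in Section~\ref{surjectivity} is an algebraic form of a device from \cite{CKV}, in which an edge of a graph is cut and its ends are labeled by an unused symplectic pair.

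Conant's graphical trace also has components of rank at least $2$. They play no part in Theorem~\ref{main} and we do not treat them. For later results on the rest of the cokernel, see \cite{Addendum,KS,NW}.

\section{Basic definitions}

We work over a field $\F$ of characteristic $0$. The fundamental group $F$ of the surface is free on standard generators $x_1,\ldots,x_n$, where $n=2g$. We use the same letters for their classes in $H=F^{\mathrm{ab}}\otimes\F$. When the symplectic form matters, we call these classes $p_1,\ldots,p_g,q_1,\ldots,q_g$.

Tensors are written as noncommutative polynomials in the $x_i$. Thus a tensor $w$ has a value $w(A)$ on any $n$-tuple $A$ of square matrices of the same size. The degree $m$ part $\mathsf L_m$ of the free Lie algebra on $H$ lies in $H^{\otimes m}$ via $[y,z]=yz-zy$. Put $\omega=\sum_i[p_i,q_i]$.

\begin{definition}
The space $\mathsf D_s(H)$ consists of the maps $X\in\Hom(H,\mathsf L_{s+1})$ that kill $\omega$ when extended as derivations:
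\[
\sum_{i=1}^g\bigl([X(p_i),q_i]+[p_i,X(q_i)]\bigr)=0.
\]
\end{definition}

Let $F=F_1\supset F_2\supset\cdots$ be the lower central series. For $z\in F_m$, write $\{z\}$ for its class in $(F_m/F_{m+1})\otimes\F\cong\mathsf L_m$.

\begin{definition}
If $\varphi\in\Aut(F)$ acts trivially on $F/F_{s+1}$, define $\tau(\varphi)\in\Hom(H,\mathsf L_{s+1})$ by
\[
\tau(\varphi)(x_i)=\{x_i^{-1}\varphi(x_i)\}.
\]
\end{definition}

As $\varphi$ runs over the mapping classes with this property, the elements $\tau(\varphi)$ span the $\SP(H)$-submodule $\tau(\mathsf J_s)\subset\mathsf D_s(H)$. The quotient is the \emph{Johnson cokernel} $\mathsf C_s$.

Give $p_i$ the weight $\varepsilon_i$ and $q_i$ the weight $-\varepsilon_i$. For a partition $\lambda$ of $s$ with at most $g$ rows, let $[\lambda]_{\SP}$ be the irreducible $\SP(H)$-module of highest weight $\sum\lambda_i\varepsilon_i$. Let $[\lambda]_{\mathbb S_s}$ be the corresponding irreducible module for the symmetric group. We use two textbook results.

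\textbf{Nielsen's theorem} \cite[\S3.5]{MKS}. Every automorphism of $F$ is a product of moves of three kinds: exchanging two generators, inverting one generator, and replacing one generator $x_i$ by $x_j^{\pm1}x_i$ with $j\neq i$.

\textbf{Weyl's theorem} \cite[\S17.3]{FH}. The tensors obtained by inserting $\omega$ in two of the $s$ positions span a complement to $H^{\la s\ra}$ in $H^{\otimes s}$. As a module over $\SP(H)\times\mathbb S_s$,
\begin{equation}\label{weyl}
H^{\la s\ra}\cong\bigoplus_\lambda\,[\lambda]_{\SP}\otimes[\lambda]_{\mathbb S_s},
\end{equation}
where $\lambda$ runs over the partitions of $s$ with at most $g$ rows.

The projection $H^{\otimes s}\to H^{\la s\ra}$ along this complement commutes with $\SP(H)\times\mathbb S_s$. It therefore induces an $\SP(H)$-map
\[
\pi\colon [H^{\otimes s}]_{\Z_s}\to[H^{\la s\ra}]_{D_{2s}},
\]
where $\Z_s$ is generated by $a$. The cyclic words of length $s$ in the $x_i$ form a basis of $[H^{\otimes s}]_{\Z_s}$.

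\section{The construction}\label{construction}

We first recall the trace of \cite{Satoh,ES}.

\begin{definition}
For $X\in\Hom(H,\mathsf L_{s+1})$, sort the words of $X(x_i)$ by their first letter:
\[
X(x_i)=\sum_j x_jX_{ji},\qquad X_{ji}\in H^{\otimes s}.
\]
Then $\ES(X)$ is the class of $\sum_iX_{ii}$ in $[H^{\otimes s}]_{\Z_s}$.
\end{definition}

This map is $\SP(H)$-equivariant, since it comes from the evaluation map $H^*\otimes H\otimes H^{\otimes s}\to H^{\otimes s}$.

To see that it descends to the cokernel, let $R=\F[[t]]$ and let $G$ be the group of block matrices
\[
(u,M):=\begin{pmatrix}1&u\\0&M\end{pmatrix},\qquad u\in R^s\text{ a row vector},\quad M\in\SL_s(R).
\]
We have $(u,M)(u',M')=(uM'+u',MM')$ and $(u,M)^{-1}=(-uM^{-1},M^{-1})$. A homomorphism $\rho\colon F\to G$ is an arbitrary choice of elements $\rho(x_i)=(u_i,M_i)$. We record it as a pair $(\mathbf u,\mathbf M)$, where $\mathbf u=(u_1,\ldots,u_n)\in R^{ns}$ and $\mathbf M=(M_1,\ldots,M_n)$.

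\begin{proposition}\label{volume}
For $\varphi\in\Aut(F)$, the map $\rho\mapsto\rho\circ\varphi$ has the form $(\mathbf u,\mathbf M)\mapsto(\mathbf uJ,\mathbf M')$, where the matrix $J$ and the tuple $\mathbf M'$ depend only on $\varphi$ and $\mathbf M$, and $\det J=\pm1$.
\end{proposition}

\begin{proof}
Maps of this form are closed under composition, so it is enough to check the Nielsen moves. The first kind exchanges two of the $u_i$. The second replaces $u_i$ by $-u_iM_i^{-1}$, where $\det M_i=1$. The third is a shear: it adds $u_jM_i$ or $-u_jM_j^{-1}M_i$ to $u_i$.
\end{proof}

\begin{theorem}\label{vanishing}
If $s\geq2$ and $\varphi\in\Aut(F)$ acts trivially on $F/F_{s+1}$, then $\ES(\tau(\varphi))=0$.
\end{theorem}

\begin{proof}
Put $X=\tau(\varphi)$ and fix a word $y=x_{i_1}\cdots x_{i_s}$. We show that the cyclic word $y$ has coefficient $0$ in $\ES(X)$. Using the matrix units $E_{k,l}$, with indices modulo $s$, define $s\times s$ matrices
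\[
A_j=\sum_{k\,:\,i_k=j}E_{k,k+1}\qquad(1\leq j\leq n).
\]
If $w$ is a word of length $s$, then $\tr w(A)$ is the number of $k\in\Z_s$ with $w=a^ky$. So the coefficient we want is a nonzero multiple of $\sum_i\tr X_{ii}(A)$.

Since $s\geq2$, each $A_j$ has zero diagonal, and so $M_j=e^{tA_j}$ lies in $\SL_s(R)$. Let $J$ be the matrix that Proposition~\ref{volume} attaches to $\varphi$ and this $\mathbf M$. For arbitrary $u_1,\ldots,u_n\in\F^s$, define $\rho\colon F\to G$ by
\[
\rho(x_j)=(tu_j,M_j)=1+tB_j+O(t^2),\qquad B_j=\begin{pmatrix}0&u_j\\0&A_j\end{pmatrix}.
\]
For $z\in F_m$ we have Magnus's formula $\rho(z)=1+t^m\{z\}(B)+O(t^{m+1})$. It follows by induction on $m$: leading terms add under multiplication, and the group commutator of $1+tP$ and $1+t^{m-1}Q$ is $1+t^m[P,Q]+O(t^{m+1})$. Take $z=x_i^{-1}\varphi(x_i)$ and multiply on the left by $\rho(x_i)$ to get
\[
\rho(\varphi(x_i))=\rho(x_i)+t^{s+1}\sum_jB_jX_{ji}(B)+O(t^{s+2}).
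\]
The upper right block of this equation reads
\[
t(\mathbf uJ)_i=tu_i+t^{s+1}\sum_ju_jX_{ji}(A)+O(t^{s+2}).
\]
As $\mathbf u\in\F^{ns}$ is arbitrary, $J=1+t^sK+O(t^{s+1})$, where the $(j,i)$ block of $K$ is $X_{ji}(A)$. Hence
\[
\pm1=\det J=1+t^s\sum_i\tr X_{ii}(A)+O(t^{s+1}),
\]
and so $\sum_i\tr X_{ii}(A)=0$.
\end{proof}

Thus, for every $s\geq2$ and every genus, we have an $\SP(H)$-map
\[
\pi\circ\ES\colon\mathsf C_s\to[H^{\la s\ra}]_{D_{2s}}.
\]

\section{Surjectivity onto $[H^{\la s\ra}]_{D_{2s}}$}\label{surjectivity}

Next we use the last symplectic pair $p_g,q_g$ to build derivations with prescribed trace.

\begin{proposition}\label{preimage}
For every word $w=v_1\cdots v_s$ in the letters $p_1,\ldots,p_{g-1}$, there is an $X\in\mathsf D_s(H)$ such that $\ES(X)$ is the class of $w+bw$.
\end{proposition}

\begin{proof}
Set $P_0=p_g$ and $Q_s=q_g$, and for $1\leq k\leq s$ set
\[
P_k=[P_{k-1},v_k],\qquad Q_{k-1}=[Q_k,v_k].
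\]
The Jacobi identity gives
\[
[P_k,Q_k]+[P_{k-1},Q_{k-1}]+[v_k,[P_{k-1},Q_k]]=0.
\]
Multiply by $(-1)^{s-k}$ and sum over $k$. The first two terms telescope, leaving
\[
[P_s,q_g]+(-1)^{s+1}[p_g,Q_0]+\sum_{k=1}^s(-1)^{s-k}[v_k,[P_{k-1},Q_k]]=0.
\]
This says exactly that the following map $X\colon H\to\mathsf L_{s+1}$ lies in $\mathsf D_s(H)$:
\begin{align*}
X(p_g)&=P_s,& X(q_g)&=(-1)^{s+1}Q_0,\\
X(p_i)&=0,& X(q_i)&=\sum_{k\,:\,v_k=p_i}(-1)^{s-k}[P_{k-1},Q_k]\qquad(i<g).
\end{align*}
The second row contributes nothing to the trace, because for $i<g$ the letter $q_i$ does not occur in $X(q_i)$. The only term of $P_s$ that begins with $p_g$ is $p_gv_1\cdots v_s$. The only term of $Q_0$ that begins with $q_g$ is $q_gv_s\cdots v_1$. So the trace is $v_1\cdots v_s+(-1)^{s+1}v_s\cdots v_1=w+bw$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $V\subset H^{\la s\ra}$ be a submodule isomorphic to $[\lambda]_{\SP}$, where $\lambda$ is a partition of $s$ with fewer than $g$ rows. Let $w\in V$ be a highest weight vector. Each word occurring in $w$ has length $s$ and weight $\sum\lambda_i\varepsilon_i$. It contains no $q_i$, because $\sum\lambda_i=s$. It then contains no $p_g$, because $\lambda_g=0$.

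By Proposition~\ref{preimage} and linearity, some $X\in\mathsf D_s(H)$ has trace $w+bw$. This tensor lies in $H^{\la s\ra}$, so $\pi\ES(X)$ is the class of $2w$ in $[H^{\la s\ra}]_{D_{2s}}$. Since $w$ generates $V$, the image of $\pi\circ\ES$ contains the class of every element of $V$.

When $g>s$, every partition of $s$ has fewer than $g$ rows. By \eqref{weyl}, the submodules $V$ then span $H^{\la s\ra}$, so $\pi\circ\ES$ is onto.
\end{proof}

\section{Representations in small genus}

The hypothesis $g>s$ entered only in the last paragraph of the proof. Without it we get the following bound.

\begin{corollary}\label{unstable}
Let $s\geq2$, and let $\lambda$ be a partition of $s$ with fewer than $g$ rows. Then the multiplicity of $[\lambda]_{\SP}$ in $\mathsf C_s$ is at least $\dim([\lambda]_{\mathbb S_s})_{D_{2s}}$. Here $a$ acts as the $s$-cycle, and $b$ acts as $(-1)^{s+1}$ times the order-reversing permutation.
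\end{corollary}

\begin{proof}
The preceding proof shows that the image of $\mathsf C_s$ contains the whole $[\lambda]_{\SP}$-isotypic part of $[H^{\la s\ra}]_{D_{2s}}$. By \eqref{weyl}, this part is $[\lambda]_{\SP}\otimes([\lambda]_{\mathbb S_s})_{D_{2s}}$.
\end{proof}

For example, $a$ and $b$ act as the identity on $[s]_{\mathbb S_s}$ when $s$ is odd, and on $[1^s]_{\mathbb S_s}$ when $s\equiv1\pmod4$. This recovers Morita's series for all $g\geq2$, and the Enomoto--Satoh series for all $g>s$.

\begin{remark}
The corollary does not extend to all partitions with exactly $g$ rows. For $g=1$ we have $\dim\mathsf D_3(H)=2\dim\mathsf L_4-\dim\mathsf L_5=6-6=0$, so $[3]_{\SP}$ does not occur in $\mathsf C_3$.
\end{remark}

\end{document}
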